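\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,times}
\usepackage[title]{appendix}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\title{Which Robust Decisions Are Improved by Data?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A maxmin decision-maker uses data to shrink a set of possible data-generating processes. If the smaller set accommodates the truth, her true expected payoff is known not to fall in basic and in monotone decision problems. I determine all decision problems with this property when the conceivable distributions form an open convex family. A compact menu has the property if and only if it is \textit{radial}: any two acts that can be optimal are either nonnegative affine transformations of a common act, or never both beat some constant act on the menu. Radial problems include prediction with an option to abstain and trading with short sales, neither of which is monotone. In every other problem, three distributions suffice to make correct learning strictly harmful. I then drop the maxmin criterion. For a finite menu, some admissible criterion guarantees improvement if and only if three affinely independent acts are never optimal at the same time.
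\end{abstract}

\section{Introduction}
A clinic that reviews its records, or an investor who studies past returns, usually ends up with a shorter list of candidate models rather than with a single model. Suppose the decision-maker (DM) guards against the worst model on her list, and suppose she shortens the list without losing the true model. Her worst-case payoff can only rise. Her payoff under the true model may nevertheless fall, because the worst case she now guards against may push her toward an action that suits the truth less well. It is therefore useful to know in which decision problems this cannot happen.

Cheng (2022) posed this question for data generated by independent but possibly non-identical distributions. His first main result concerns \textit{basic} problems, which offer one uncertain act and one constant act. The data-driven decision is at least as good as the data-free decision in all of them if and only if the updated set accommodates the true data-generating process (DGP). Cheng (2026) extends the result to \textit{monotone} problems, in which all acts are nonnegative affine transformations of one act.

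This paper identifies the exact range of that theorem. Call a decision problem \textit{safe} if accommodating the truth guarantees improvement whatever the initial set. Theorem \ref{main} shows that a problem is safe if and only if it is \textit{radial}. Apart from acts that are never optimal, a radial problem consists of monotone ``arms.'' If there are several arms, the menu contains a constant act that at most one arm can beat under any given distribution. The theorem covers every compact menu, finite or infinite, with no smoothness or genericity condition. It assumes that the conceivable distributions form an open convex family. This holds for independent DGPs when payoffs add up across future experiments, and for arbitrary finite-horizon payoffs when mixtures of DGPs are allowed.

The theorem enlarges the known class and shows that it cannot be enlarged again. In any non-radial problem there are three distributions such that discarding a false one strictly lowers the true payoff, however ties are broken. Proposition \ref{ATU} turns this into an environment in which Cheng's average-then-update rule almost surely does harm.

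One may then ask whether the maxmin criterion is to blame. Theorem \ref{criterion} answers this for finite menus. It allows any rule that maps sets of distributions to acts and avoids strictly dominated acts. Such a rule can guarantee improvement if and only if no three affinely independent acts are ever optimal together. Thus, once three such acts tie, minimax regret, $\alpha$-maxmin and every other admissible criterion fail as well.\\

\textbf{Outline.} After the discussion of earlier work in Section \ref{literature}, Section \ref{example} works through an example and Section \ref{setup} sets up the model. The two characterizations are in Section \ref{characterization}. Section \ref{updating} draws the consequences for updating rules, Section \ref{application} applies the results to portfolio choice, and Section \ref{conclusion} states what remains open. Proofs are in the appendices.

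\subsection{Related Literature}\label{literature}
The framework, the notion of accommodation and the comparison by true payoffs are due to Cheng (2022), who uses the maxmin criterion of Gilboa and Schmeidler (1989). The closest result is the theorem for monotone problems in Cheng (2026). That paper also gives a converse, which I do not use, and describes the monotone problems as essentially the largest class for which accommodation suffices. In my setting this description is accurate for menus with no constant act (Corollary \ref{consequences}). It does not extend to all menus: Section \ref{example} gives a safe problem that is not monotone and has no dominated act. My sufficiency proof combines Cheng's argument for monotone problems and his certainty-equivalent inequality (Cheng, 2022, Theorem 4.6) with a saddle-point lemma. Most of the new work lies in the necessity proof and in Theorem \ref{criterion}.

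The geometry behind Theorem \ref{criterion} also appears in belief elicitation. Lambert (2011) studies problems whose optimality regions are separated by hyperplanes in a linear order. P\k{e}ski and Stewart (2025) study problems whose regions form a tree. They note that a safe option worth at least $1/2$ produces a star, which is the threshold found in Section \ref{example}. Their questions concern incentives for truthful reporting. The option to abstain goes back to Chow (1970).

Finally, a DM can avoid losses by keeping a status quo until another act dominates it (Bewley, 2002), or by maximizing her worst-case gain over a baseline (Petrik, Ghavamzadeh and Chow, 2016). Those rules depend on an earlier decision. The rules studied here depend on the current set of distributions.

\section{Illustrative Example}\label{example}
Each patient at a clinic has one of three types, which becomes known only after treatment. Targeted therapy $f_j$ pays $1$ if the patient has type $j$ and $0$ otherwise. A standard therapy pays $x\in(0,1)$ for every type. The clinic must choose a therapy for the next patient. This problem is neither basic nor monotone.

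First let $x=0.4$, and suppose that the next patient's type has one of the distributions
\[
p=(0.44,\,0.46,\,0.10),\qquad q=(0.50,\,0.46,\,0.04),\qquad r=(0.43,\,0.42,\,0.15).
\]
Therapy $f_1$ guarantees $0.43$ and $f_2$ guarantees $0.42$, so the data-free decision is $f_1$. Suppose the truth is $q$ and the data correctly rule out $r$. The guarantees become $0.44$ and $0.46$, and the clinic switches to $f_2$. Its true payoff falls from $0.50$ to $0.46$.

Now let $x\geq 1/2$. If the data-free decision is $f_j$, then type $j$ has probability at least $1/2$ under every distribution in the initial set. No updating will then give the clinic a reason to switch. If the data-free decision is the standard therapy, the clinic switches only to a therapy that guarantees more than $x$ on the updated set. That therapy also pays more than $x$ under the truth. Hence correct learning never hurts.

Theorem \ref{main} shows that $1/2$ is the exact threshold. Theorem \ref{criterion} shows that below it no admissible criterion restores the guarantee. For $1/3\leq x<1/2$, the acts $f_1$, $f_2$ and $x$ are all optimal at $(x,x,1-2x)$. For $x<1/3$, the three targeted therapies are all optimal at the uniform distribution.

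\section{Decision Environment}\label{setup}
\subsection{Acts and Decision Problems}
A sequence of experiments has outcomes in a finite set $S$, and the DM observes the first $N$. An \textbf{act} is a real function of the future outcomes that is continuous in the product topology. Finite-horizon payoffs and discounted sums are examples. A \textbf{decision problem} $D$ is a nonempty set of acts that is compact in the sup norm. Lotteries over acts may be included in $D$. I write $f(q)$ for the expected payoff of $f$ when the future outcomes have distribution $q$.

\subsection{Data-Generating Processes}
Let $\cQ$ be the family of conceivable distributions of the future outcomes, with the weak* topology. Acts with the same expected payoffs throughout $\cQ$ are identified. An act is \textbf{constant} if its expected payoff is constant on $\cQ$.

\begin{assumption}\label{convex}
$\cQ$ can be represented as a convex subset of a vector space on which the expected payoffs of the acts in $D$ are affine. Moreover, $\cQ$ is open along lines: for all $p,q\in\cQ$ there is $\epsilon>0$ with $q+\epsilon(q-p)\in\cQ$.
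\end{assumption}

Openness plays the role of full support. There are two leading cases.
\begin{enumerate}[(a)]
\item Acts are arbitrary functions of the next $K$ outcomes, and $\cQ$ consists of all full-support distributions on $S^K$. These are exactly the mixtures of independent full-support DGPs. This is the finite-horizon, full-support version of the convex formulation in which Cheng (2022, Appendix B) proves his characterization.
\item Acts are uniformly convergent sums $\sum_{i>N}f_i(\omega_i)$, and $\cQ$ consists of the independent DGPs whose marginals are bounded away from zero. Convex combinations are taken marginal by marginal. This includes all decisions about the next experiment.
\end{enumerate}

The \textbf{initial set} is a nonempty compact set $\cP\subseteq\cQ$ containing the true distribution $P^*$. The \textbf{updated set} is a nonempty compact set $\cP'\subseteq\cP$. Compactness of $\cP'$ is harmless, since taking its closure changes no decision. As in Cheng (2022), $\cP'$ \textbf{accommodates} $P^*$ if $P^*$ lies in the closure of the set of mixtures of elements of $\cP'$. In that case
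\begin{equation}\label{acc}
h(P^*)\geq\min_{\cP'}h\qquad\text{for every act }h.
\end{equation}

\subsection{Decision Rules and Payoffs}
An act is \textbf{maxmin under} $\cP$ if it maximizes $\min_{\cP}f$ over $f\in D$. The \textbf{data-free decision} is a maxmin act under $\cP$, and the \textbf{data-driven decision} is a maxmin act under $\cP'$. I retain Cheng's convention on ties: the DM keeps her data-free decision if it is still maxmin under $\cP'$. Ties are otherwise broken arbitrarily.

\begin{definition}
$D$ is \textbf{safe} if the following holds for every initial set $\cP$, every updated set $\cP'$ and every $P^*\in\cP$ accommodated by $\cP'$. If $f$ is the data-free decision and $g$ is the data-driven decision, then $g(P^*)\geq f(P^*)$.
\end{definition}

\section{Characterization Results}\label{characterization}
Assumption \ref{convex} is in force throughout this section. Let $V(q)=\max_{f\in D}f(q)$. An act $f\in D$ is \textbf{optimal at} $q$ if $f(q)=V(q)$. It is \textbf{relevant} if it is optimal at some $q\in\cQ$.

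\subsection{Radial Decision Problems}
Two acts are \textbf{aligned} if, on $\cQ$, one equals a nonnegative multiple of the other plus a constant. A constant act is aligned with every act.

\begin{definition}
$D$ is \textbf{radial} if, for any two relevant acts $f$ and $g$ that are not aligned, $D$ contains a constant act $x$ such that $\min\{f(q),g(q)\}\leq x$ for all $q\in\cQ$.
\end{definition}

Basic and monotone problems are radial because all their acts are aligned. In case (a), the minimax theorem gives the inequality a statewise form: some mixture of $f$ and $g$ pays at most $x$ in every state. For a finite menu, radiality can therefore be checked by linear programming. The definition places no restriction on irrelevant acts, although a maxmin DM may in general choose one.

The next definition describes the failure seen in Section \ref{example}.

\begin{definition}
A triple $p,q,r\in\cQ$ is a \textbf{reversal} if $f(q)>g(q)$ for every $f$ that is maxmin under $\{p,q,r\}$ and every $g$ that is maxmin under $\{p,q\}$.
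\end{definition}

\begin{theorem}\label{main}
For any decision problem $D$, the following are equivalent:
\begin{enumerate}[(i)]
\item $D$ is safe.
\item $D$ has no reversal.
\item $D$ is radial.
\end{enumerate}
In a radial problem the improvement is strict whenever the decision changes. This statement and the implication from (iii) to (i) do not require $\cQ$ to be open.
\end{theorem}

The number three cannot be lowered. If the initial set has two elements, an updated set that accommodates the truth either equals the initial set or reveals the truth.

The idea behind necessity is as follows. Take two nearby distributions $r$ and $p$, with $V$ rising from $r$ to $p$, and let $f$ and $g$ be optimal there. Choose $q$ on the indifference hyperplane of $g$ through $p$. If $f$ is tilted relative to $g$, then $q$ can be placed where $f$ does better, which produces a reversal. The absence of reversals thus bounds the angle between $f$ and $g$ by a quantity of second order. Summing along a segment shows that optimal acts cannot rotate at all while $V$ is above its infimum. They can change direction only where $V$ is minimal, and a separate argument shows that a constant act must be available there.

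\begin{corollary}\label{consequences}
\begin{enumerate}[(i)]
\item In case (a), fix $\cP$, $\cP'$ and $P^*\in\cP$. The data-driven decision is at least as good as the data-free decision under $P^*$ in all radial problems if and only if $\cP'$ accommodates $P^*$.
\item A problem with no constant act is safe if and only if its relevant acts are pairwise aligned.
\item In a safe problem, randomization never raises the maxmin value.
\end{enumerate}
\end{corollary}

Radiality is not inherited by submenus. With $x\geq1/2$, the clinic's menu is safe but its submenu $\{f_1,f_2\}$ is not. For this reason, safety cannot be decided by examining two-act submenus.

\subsection{General Decision Criteria}
A \textbf{criterion} assigns an act $C(\cP)\in D$ to each nonempty compact set $\cP\subseteq\cQ$. It is \textbf{admissible} if no act in $D$ is strictly better than $C(\cP)$ at every point of $\cP$. It is \textbf{safe} if $C(\cP')(P^*)\geq C(\cP)(P^*)$ whenever $\cP'\subseteq\cP$ accommodates $P^*\in\cP$. The criterion may be tailored to $D$ and need not maximize any preference.

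\begin{definition}
A finite problem $D$ is \textbf{tree-like} if there is no $q\in\cQ$ at which three acts are optimal that are affinely independent as functions on $\cQ$.
\end{definition}

\begin{theorem}\label{criterion}
A finite decision problem has a safe admissible criterion if and only if it is tree-like. In that case the criterion can be chosen so that $C(\cP)$ is always optimal at some point of the convex hull of $\cP$.
\end{theorem}

In a tree-like problem, the optimality regions are separated by hyperplanes that do not meet inside $\cQ$. The safe criterion starts in a fixed region and crosses a hyperplane only when the whole set $\cP$ lies beyond it. Every two-act problem is tree-like, so changing the criterion helps in some problems where maxmin fails. Outside the tree-like class, no admissible rule based on the current set alone can protect the DM.

\section{Updating Rules}\label{updating}
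Suppose that payoffs depend only on experiment $N+1$, so that $\cQ$ is the set of full-support distributions on $S$. Keep $D$ fixed as $N$ grows, and start from a compact set of independent full-support DGPs. The \textbf{average-then-update} rule of Cheng (2022) retains a DGP $P$ if $N^{-1}\sum_{i\leq N}P_i$ is at sup-norm distance less than $\epsilon$ from the empirical distribution. The sets $\cP$ and $\cP'$ are the closures of the corresponding sets of $(N+1)$-th marginals.

\begin{proposition}\label{ATU}
\begin{enumerate}[(i)]
\item Let $D$ be radial. For every initial set, true DGP and $\epsilon>0$, almost surely the data-driven decision is at least as good as the data-free decision for all large $N$.
\item Let $D$ be non-radial. There are an initial set and a true DGP such that, for every sufficiently small $\epsilon>0$, almost surely the data-driven decision is strictly worse for all large $N$.
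\end{enumerate}
\end{proposition}

Part (i) has a finite-sample counterpart. Take $\epsilon=\sqrt{\log(2|S|/\alpha)/(2N)}$. By the inequality of Hoeffding (1963) and a union bound, the true DGP is retained with probability at least $1-\alpha$. On that event the guarantee holds in all radial problems at once.

\section{Applications}\label{application}
An investor takes a position $\theta$ in a compact set $\Theta$ containing $0$. She earns $\theta\cdot R(\omega_{N+1})-k(\theta)$, where $R$ is a vector of excess returns. The cost $k$ is continuous and nonnegative, with $k(0)=0$.

\subsection{One Asset with Short Sales}
Let $R$ be a nonconstant scalar and allow positions of both signs, as in Dow and Werlang (1992). The problem is not monotone, because long and short positions rank outcomes in opposite ways. It is radial, however. Positions of the same sign are aligned, and a long and a short position cannot both earn more than the constant act $\theta=0$. Accommodating the truth therefore guarantees improvement for every cost function, including bid-ask spreads and price impact.

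\subsection{Two Assets}
Now suppose that the conceivable expected returns form an open set $M\subseteq\Theta\subseteq\R^2$, and let $k(\theta)=|\theta|^2/2$. The position $\theta=\mu$ is optimal when the expected return is $\mu$, and $\theta=0$ is the only constant act. Take $\mu\neq0$ in $M$ and two non-parallel positions in $M$ close to $\mu$. They are relevant and not aligned, and both earn a positive payoff at $\mu$. The problem is thus not radial. By Proposition \ref{ATU}, the investor can be made strictly worse off by learning something true.

\section{Concluding Remarks}\label{conclusion}
Under Assumption \ref{convex}, the problems in which correct learning always helps a maxmin DM are exactly the radial ones. Among finite problems, those in which it always helps under some admissible criterion are exactly the tree-like ones. Both statements quantify over all initial sets. A particular initial set may support improvement in further problems.

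Two questions remain open. First, one might hope to drop Assumption \ref{convex} and treat exactly independent DGPs with payoffs that interact across future experiments. Radiality on the convex hull of those DGPs is still sufficient. Appendix \ref{interaction} shows that radiality is no longer necessary, and I do not have a replacement for it. Second, I have proved Theorem \ref{criterion} only for finite menus.

\begin{appendices}
\section{Additional Discussions}\label{interaction}
This example shows that Theorem \ref{main} fails without convexity. Let two future outcomes $\omega_1,\omega_2\in\{-1,1\}$ be independent, with means $\mu_1,\mu_2\in(-1,1)$. Let $D=\{f,g\}$, where $f=\omega_1(3+\omega_2)$ and $g=\omega_1$. The expected payoffs are $\mu_1(3+\mu_2)$ and $\mu_1$, so $f-g$ has the sign of $\mu_1$. Both acts are relevant, they are not aligned, and neither is constant. Hence $D$ is not radial.

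Nevertheless $D$ is safe over independent DGPs. The act $f$ is maxmin if and only if the smallest $\mu_1$ in the set is nonnegative. The act $g$ is maxmin if and only if it is nonpositive. The decision can therefore change only from $g$ to $f$, and only when $\min_{\cP'}\mu_1>0$. By \eqref{acc} the true $\mu_1$ is then positive, and $f$ is better.

\section{Proofs of Results in Section \ref{characterization}}
Convex hulls and segments refer to the representation in Assumption \ref{convex}. A set such as $\{f>t\}$ is always a subset of $\cQ$.

\subsection{Proof of Theorem \ref{main}}
That (i) implies (ii) follows by taking $\cP=\{p,q,r\}$, $\cP'=\{p,q\}$ and $P^*=q$.

\medskip
\noindent\textbf{(iii) IMPLIES (i).} This part uses the convexity of $\cQ$ but not its openness.

\begin{lemma}\label{saddle}
If $D$ is radial and $\cP\subseteq\cQ$ is nonempty and compact, there are $y\in\conv\cP$ and $h\in D$ with $\min_{\cP}h=V(y)$. Consequently every maxmin act under $\cP$ is relevant.
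\end{lemma}

\begin{proof}
Alignment is an equivalence relation on the nonconstant relevant acts. Call its classes arms. If there is no arm, every relevant act is constant and any $y\in\cP$ works. If there is one arm, let $y$ minimize one of its members over $\cP$. Then $y$ minimizes every relevant act over $\cP$, so any $h$ optimal at $y$ works.

Suppose there are at least two arms. Then $D$ has a constant act, and by compactness it has a best one, $x$. For each arm $A$ let $O_A=\bigcup_{f\in A}\{f>x\}$. Radiality makes these sets pairwise disjoint.

If $\cP\subseteq O_A$ for some $A$, let $y$ minimize a member of $A$ over $\cP$. An act $h$ optimal at $y$ pays more than $x$ there, so it belongs to $A$. Thus $\min_{\cP}h=h(y)=V(y)$.

Otherwise, either some point of $\cP$ lies in no $O_A$, or two points of $\cP$ lie in different sets $O_A$. In the latter case the segment joining them is connected and meets each $O_A$ in a relatively open set, so these sets do not cover it. In both cases some $y\in\conv\cP$ lies in no $O_A$. Then $V(y)=x$, and $h=x$ works.

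Finally, any maxmin act $f$ satisfies $f(y)\geq\min_{\cP}f\geq\min_{\cP}h=V(y)$.
\end{proof}

Let $f$ and $g\neq f$ be the data-free and data-driven decisions. Both are relevant by Lemma \ref{saddle}. The convention on ties gives
\begin{equation}\label{chain}
\min_{\cP'}g>\min_{\cP'}f\geq\min_{\cP}f\geq\min_{\cP}g.
\end{equation}

Suppose $f$ and $g$ are aligned. Then $f=\phi(u)$ and $g=\psi(u)$, where $u\in\{f,g\}$ and $\phi,\psi$ are nondecreasing affine functions. Put $t=\min_{\cP}u$ and $t'=\min_{\cP'}u$. By \eqref{acc}, $t\leq t'\leq u(P^*)$. By \eqref{chain}, the affine function $\psi-\phi$ is nonpositive at $t$ and positive at $t'$. It is therefore positive at $u(P^*)$, that is, $g(P^*)>f(P^*)$.

Suppose they are not aligned, and let $x\in D$ be a constant act with $\min\{f,g\}\leq x$. By \eqref{acc} and \eqref{chain}, $g(P^*)>\min_{\cP}f\geq x$. Hence $f(P^*)\leq x<g(P^*)$.

\medskip
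\noindent\textbf{(ii) IMPLIES (iii).} Assume there is no reversal. In Steps 1--4, $\cQ$ is an open convex subset of $\R^n$. Step 5 removes this restriction.

The acts form a compact set of affine functions. Let $L>0$ bound the norms of their gradients. The function $V$ is convex and Lipschitz, so it is differentiable almost everywhere (Rockafellar, 1970, Theorem 25.5). Call a point of differentiability \textit{regular}. The gradient of an optimal act is a subgradient of $V$, so exactly one act is optimal at a regular point. Put $m=\inf_{\cQ}V$ and $O=\{V>m\}$.

\medskip
\noindent\textit{Step 1. Let $r$ and $p$ be regular, with optimal acts $f$ and $g$ whose gradients are $a$ and $b$. If $f(p)\geq f(r)$ and the closed ball of radius $\delta$ about $p$ lies in $\cQ$, then}
\begin{equation}\label{angle}
\delta\,\dist(a,\R b)\leq(b-a)\cdot(p-r).
\end{equation}

Since $g(r)\leq f(r)$, we have $0\leq g(p)-f(p)\leq(b-a)\cdot(p-r)$. This settles the case $a\in\R b$. Otherwise, let $e$ be the unit vector along the component of $a$ orthogonal to $b$, and put $q=p+\delta e$. Then
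\[
g(q)=g(p),\qquad f(q)=f(p)+\delta\dist(a,\R b)\geq f(r).
\]
So $f$ guarantees $V(r)$ on $\{p,q,r\}$. Any maxmin act under this set must then be optimal at $r$, and hence equals $f$. In the same way, $g$ is the only maxmin act under $\{p,q\}$. As there is no reversal, $f(q)\leq g(q)$. This gives $\delta\dist(a,\R b)\leq g(p)-f(p)$, and \eqref{angle} follows.

\medskip
\noindent\textit{Step 2. For each $z\in O$ there is a unit vector $u(z)$ such that, near $z$, $V(y)$ is a strictly increasing function of $u(z)\cdot y$.}

Choose $w\in\cQ$ with $V(w)<V(z)$, and put $v=z-w$. If $h$ is optimal at $y$, then
\[
\nabla h\cdot v=h(z)-h(w)\geq V(y)-L|y-z|-V(w).
\]
Hence there are $\delta,\kappa>0$ with two properties. The closed ball of radius $2\delta$ about $z$ lies in $\cQ$. Also, $\nabla h\cdot v\geq\kappa$ for every act $h$ optimal somewhere in the open ball $B$ of radius $\delta$ about $z$.

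Fix $\tau>0$ with $z-\tau v\in B$. Choose open balls $B',B''\subseteq B$ about $z$ and $z-\tau v$, so small that $|(p-r)/\tau-v|<\kappa/L$ for all $p\in B'$ and $r\in B''$. For such $p$ and $r$, every act optimal somewhere in $B$ increases in the direction $p-r$.

Let $p_1,p_2\in B'$ be regular. By Fubini's theorem there is a regular $r\in B''$ such that almost every point of each segment $[r,p_j]$ is regular. Fix $j$ and $\eta>0$. Subdivide $[r,p_j]$ by regular points $r=y_0,y_1,\dots,y_k=p_j$, with consecutive points at distance at most $\eta$. Let $a_i=\nabla V(y_i)$, and let $d$ be the unit direction of the segment. Step 1 applies to each pair $y_i,y_{i+1}$. Convexity gives $(a_{i+1}-a_i)\cdot d\geq0$, so
\begin{equation}\label{telescope}
\sum_{i<k}\dist(a_i,\R a_{i+1})\leq\frac{\eta}{\delta}\sum_{i<k}(a_{i+1}-a_i)\cdot d\leq\frac{2L\eta}{\delta}.
\end{equation}
Normalize by setting $\hat a_i=a_i/(a_i\cdot v)$. Write $a_i=\lambda_i a_{i+1}+e_i$ with $|e_i|=\dist(a_i,\R a_{i+1})$. Then
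\[
\hat a_i-\hat a_{i+1}=\frac{e_i-(e_i\cdot v)\hat a_{i+1}}{a_i\cdot v},
\qquad\text{so}\qquad
|\hat a_i-\hat a_{i+1}|\leq\frac{1+L|v|/\kappa}{\kappa}\,|e_i|.
\]
Sum over $i$, use \eqref{telescope}, and let $\eta\to0$. The normalized gradients at $r$ and $p_j$ coincide, and hence so do those at $p_1$ and $p_2$. Thus $\nabla V$ is a positive multiple of one fixed vector almost everywhere in $B'$. Since $V$ is Lipschitz, the claim follows.

The vector $u(z)$ is determined by $V$ near $z$. The map $u$ is therefore locally constant on $O$.

\medskip
\noindent\textit{Step 3. If $f$ is relevant and nonconstant, then $\{f>m\}$ is nonempty and $u=\nabla f/|\nabla f|$ on it.}

Let $f$ be optimal at $p$. The set $\{f>m\}$ is nonempty because $f(p)\geq m$ and $\cQ$ is open. It is a convex subset of $O$, so $u$ takes a single value $u_0$ on it.

Suppose $\nabla f$ is not a positive multiple of $u_0$. Then some $y\in\cQ$ near $p$ has $f(y)>f(p)$ and $u_0\cdot y<u_0\cdot p$. The segment from $y$ to $p$ lies in $\{f>m\}$, except possibly for $p$ itself. By Step 2, $V$ increases along it. Therefore $V(p)\geq V(y)\geq f(y)>f(p)=V(p)$, a contradiction.

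It follows that any two relevant acts that are not aligned satisfy
\begin{equation}\label{exclusive}
\min\{f,g\}\leq m\quad\text{on }\cQ.
\end{equation}

\medskip
\noindent\textit{Step 4. If some two relevant acts are not aligned, then the constant act $m$ belongs to $D$.}

By Step 3, $u$ is not constant on $O$. Since $\cQ$ is connected, $O\neq\cQ$, and so $V(z)=m$ for some $z\in\cQ$. Suppose that no act optimal at $z$ is constant. I construct a reversal.

By \eqref{exclusive} and openness, any two acts optimal at $z$ have gradients that point in the same direction or in opposite directions. These gradients therefore form a set $\{\lambda e:\lambda\in\Lambda\}$, where $e$ is a unit vector and $\Lambda\subseteq\R\setminus\{0\}$ is compact.

The set $\Lambda$ contains numbers of both signs. To see this, suppose for instance that $\Lambda\subseteq(0,\infty)$. As $\epsilon\to0$, acts optimal at $z-\epsilon e$ accumulate only at acts optimal at $z$. For small $\epsilon$ they thus have positive slope along $e$, which gives $V(z-\epsilon e)<m$. This is impossible.

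Let $\alpha$ be the smallest positive element of $\Lambda$, and let $-\beta$ be its largest negative element. For small $\epsilon>0$ put
\[
p=z+2\epsilon\alpha e,\qquad q=z-\epsilon\beta e,\qquad r=z-3\epsilon\beta e.
\]
Let $g$ be any maxmin act under $\{p,q\}$, and let $f$ be any maxmin act under $\{p,q,r\}$. Comparison with the acts optimal at $z$ that have slopes $\alpha$ and $-\beta$ gives
\[
\min_{\{p,q\}}g\geq m-\epsilon\alpha\beta,\qquad\min_{\{p,q,r\}}f\geq m-2\epsilon\alpha\beta.
\]
Because $z\in[q,p]$, both $f(z)$ and $g(z)$ lie in $[m-2\epsilon\alpha\beta,\,m]$. By compactness of $D$, the slopes $s_f=\nabla f\cdot e$ and $s_g=\nabla g\cdot e$ are within $o(1)$ of $\Lambda$ as $\epsilon\to0$, uniformly over the choices of $f$ and $g$.

The bound on $g(p)$ and the inequality $g(z)\leq m$ give $s_g\geq-\beta/2$. Hence $s_g\geq\alpha-o(1)$. The bound on $f(r)$ and the inequality $f(z)\leq m$ give $s_f\leq2\alpha/3$. Hence $s_f\leq-\beta+o(1)$. For small $\epsilon$, therefore,
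\begin{align*}
g(q)&=g(z)-\epsilon\beta s_g<m,\\
f(q)&=f(p)-\epsilon(2\alpha+\beta)s_f\geq m+\epsilon\bigl(\beta^2-o(1)\bigr)>m.
\end{align*}
This is a reversal. So some constant act is optimal at $z$, and its value is $m$. Together with \eqref{exclusive}, this proves that $D$ is radial.

\medskip
\noindent\textit{Step 5. General $\cQ$.}

Let $f$ and $g$ be relevant and not aligned. Choose a finite set $F_0\subseteq\cQ$ on which they are not aligned and which contains, for each of them, a point where it is optimal. For each finite $F$ with $F_0\subseteq F\subseteq\cQ$, let $\cQ_F$ be the intersection of $\cQ$ with the affine hull of $F$.

By Assumption \ref{convex}, $\cQ_F$ is convex and open in that finite-dimensional hull. It contains no reversal. Steps 1--4 provide an act $x_F\in D$ that is constant on $\cQ_F$ and satisfies $\min\{f,g\}\leq x_F$ there.

Direct the sets $F$ by inclusion, and let $x\in D$ be a cluster point of the net $(x_F)$. Any two points of $\cQ$ eventually belong to $F$. Hence $x$ is constant on $\cQ$, and $\min\{f,g\}\leq x$ on $\cQ$. $\square$

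\subsection{Proof of Corollary \ref{consequences}}
In (i), the ``if'' direction is Theorem \ref{main}. For the converse, Cheng (2022, Theorem 4.2) shows that when accommodation fails, the data-driven decision is strictly worse in some basic problem. Basic problems are radial. Part (ii) follows from Theorem \ref{main} and the definition of radiality. For (iii), take $y$ and $h$ from Lemma \ref{saddle}. Any lottery over $D$ pays at most $V(y)$ at $y\in\conv\cP$, so it guarantees no more than $h$ does. $\square$

\subsection{Proof of Theorem \ref{criterion}}
Identify each $q\in\cQ$ with its payoff profile $(f(q))_{f\in D}$, fixing one representative of each profile. Then $\cQ$ becomes an open convex subset of some $\R^n$, and the acts are distinct affine functions on it.

\medskip
\noindent\textbf{ONLY IF.} Let $C$ be safe and admissible. Suppose that the set $D_z$ of acts optimal at $z$ contains three affinely independent acts. Move $z$ to the origin and subtract $V(z)$ from all payoffs. The acts in $D_z$ become linear forms, and $\conv D_z$ is a polytope of dimension at least two.

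Choose a ball $B\subseteq\cQ$ about the origin on which every act outside $D_z$ is strictly worse than every act in $D_z$. By admissibility, $C$ takes values in $D_z$ on subsets of $B$.

For each $f\in D_z$, make the following construction. Choose an edge $[g,h]$ of the polytope that does not contain $f$. Such an edge exists because a two-dimensional face has at least three edges, and a point lies on at most two of them. Choose a point of $B$ at which the maximizers over the polytope are exactly this edge. Perturbing it gives points $p,q\in B$ such that
\begin{itemize}
\item $g$ is the only optimal act at $p$, and $h$ is the only optimal act at $q$;
\item both $g$ and $h$ are strictly better than $f$ at $p$ and at $q$.
\end{itemize}
For each $k\in D_z$ such that $k-f$ is not a nonnegative multiple of $h-f$, choose $y_k\in B$ with $h(y_k)>f(y_k)>k(y_k)$. Let $\cP_h$ consist of $p$, $q$ and these points. Define $\cP_g$ in the same way, with $g$ in place of $h$.

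Let $\cP_0$ be the union of all the finite sets so constructed, over all $f\in D_z$. Now take $f=C(\cP_0)$ and use the objects constructed for this $f$.

Safety gives $C(\cP_h)\geq f$ on $\cP_h$. By the choice of the points $y_k$, it follows that $C(\cP_h)=f+\lambda(h-f)$ for some $\lambda\geq0$. Since $h$ is optimal at $q$ and $h(q)>f(q)$, we have $\lambda\leq1$. Since $h>f$ throughout $\cP_h$, admissibility rules out $\lambda<1$. Thus $C(\cP_h)=h$, and likewise $C(\cP_g)=g$.

The set $\{p,q\}$ is contained in both $\cP_g$ and $\cP_h$. By safety, $C(\{p,q\})$ pays at least $g(p)$ at $p$, so it equals $g$. It also pays at least $h(q)$ at $q$, so it equals $h$. This is a contradiction.

\medskip
\noindent\textbf{IF.} Let $D$ be tree-like. Suppose several acts are optimal at $z$. They lie on a segment with endpoints $f,g\in D$. Call $H=\{f=g\}$ a \textit{wall}.

I claim that the same acts are optimal at every point of $H$. Let $H_0$ be the set of points of $H$ at which $f$ and $g$ are optimal. It is nonempty and closed in $H$. At a point of $H_0$, the optimal acts are exactly the members of $D$ on the line through $f$ and $g$, and all of these agree on $H$. Since $D$ is finite, no other act is optimal nearby, so $H_0$ is also open in $H$. As $H$ is convex, $H_0=H$. In particular, distinct walls are disjoint. There are finitely many walls, and off the walls the optimal act is unique and locally constant.

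Fix a point $p_0$ on no wall, with optimal act $f_0$. For each wall $H$, label the endpoints so that $\ell_H=g-f$ is negative at $p_0$, and put $U_H=\{\ell_H>0\}$.

Any two sets $U_H$ and $U_{H'}$ are nested or disjoint. Otherwise, counting $p_0$, the convex set $(\ell_H,\ell_{H'})(\cQ)$ would meet all four closed quadrants. It would then contain the origin, and the two walls would meet.

For $y\in\cQ$, follow the segment from $p_0$ to $y$. Before reaching $y$, it crosses exactly those walls $H$ with $y\in U_H$. At each crossing the optimal act changes by $\ell_H$. Therefore
\[
a(y)=f_0+\sum_{H:\,y\in U_H}\ell_H
\]
belongs to $D$ and is optimal at $y$. Define
\[
C(\cP)=f_0+\sum_{H:\,\cP\subseteq U_H}\ell_H.
\]
Among the sets $U_H$ that do not contain $\cP$, the maximal ones are open and pairwise disjoint. They cannot cover the connected set $\conv\cP$, since one of them would then contain it. Choose $y\in\conv\cP$ outside all of them. Each $U_H$ is convex, so $y\in U_H$ if and only if $\cP\subseteq U_H$. Hence $C(\cP)=a(y)$. This act belongs to $D$ and is optimal at a point of $\conv\cP$, so $C$ is admissible.

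Finally, if $\cP'\subseteq\cP$, then $C(\cP')-C(\cP)$ is a sum of functions $\ell_H$, each positive on $\cP'$. By \eqref{acc}, this sum is nonnegative at every $P^*$ accommodated by $\cP'$. So $C$ is safe. $\square$

\section{Proofs of Results in Section \ref{updating}}
\subsection{Proof of Proposition \ref{ATU}}
(i) By Kolmogorov's strong law, the difference between the empirical distribution and the true average marginal tends to zero almost surely. The true DGP is therefore retained for all large $N$, as in Cheng (2022, Theorem 5.4). Theorem \ref{main} then applies.

(ii) By Theorem \ref{main} there is a reversal $p,q,r$. Necessarily $r\notin\{p,q\}$. Let the initial set consist of the i.i.d.\ DGP $r^\infty$ and all independent DGPs whose marginals lie in $\{p,q\}$. This set is compact. Let the truth be $q^\infty$, and let $\epsilon$ be smaller than the sup-norm distance between $q$ and $r$.

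Almost surely, the empirical distribution converges to $q$. For all large $N$, the rule then discards $r^\infty$. It retains $q^\infty$, and it also retains the DGP that differs from $q^\infty$ only in having marginal $p$ at experiment $N+1$. Thus $\cP=\{p,q,r\}$, $\cP'=\{p,q\}$ and $P^*=q$. By the definition of a reversal, the data-driven decision is strictly worse. $\square$
\end{appendices}

\section*{References}
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=2pt}
\item Bewley, T. F. (2002): ``Knightian Decision Theory. Part I,'' \textit{Decisions in Economics and Finance}, 25, 79--110.
\item Cheng, X. (2022): ``Robust Data-Driven Decisions Under Model Uncertainty,'' arXiv:2205.04573.
\item Cheng, X. (2026): ``Improving Robust Decisions with Data,'' \textit{Theoretical Economics}, forthcoming; arXiv:2310.16281.
\item Chow, C. K. (1970): ``On Optimum Recognition Error and Reject Tradeoff,'' \textit{IEEE Transactions on Information Theory}, 16, 41--46.
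\item Dow, J., and S. R. C. Werlang (1992): ``Uncertainty Aversion, Risk Aversion, and the Optimal Choice of Portfolio,'' \textit{Econometrica}, 60, 197--204.
\item Gilboa, I., and D. Schmeidler (1989): ``Maxmin Expected Utility with Non-Unique Prior,'' \textit{Journal of Mathematical Economics}, 18, 141--153.
\item Hoeffding, W. (1963): ``Probability Inequalities for Sums of Bounded Random Variables,'' \textit{Journal of the American Statistical Association}, 58, 13--30.
\item Lambert, N. S. (2011): ``Elicitation and Evaluation of Statistical Forecasts,'' working paper.
\item P\k{e}ski, M., and C. Stewart (2025): ``Nondistortionary Belief Elicitation,'' arXiv:2506.12167.
\item Petrik, M., M. Ghavamzadeh, and Y. Chow (2016): ``Safe Policy Improvement by Minimizing Robust Baseline Regret,'' \textit{Advances in Neural Information Processing Systems}, 29.
\item Rockafellar, R. T. (1970): \textit{Convex Analysis}, Princeton University Press.
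\end{list}

\end{document}
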